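\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{Smooth curves on a prescribed number of components
of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of a theorem of Fantechi and Pardini: any number
$n\ge 3$ occurs, for infinitely many $r$, as the number of irreducible
components of $\Hilb(\PP^r)$ through a smooth irreducible curve. Our
examples are linearly normal five-sheeted covers of the line, and exist for
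every $r\ge 14n+54$. The proof uses only classical facts about pencils on
curves.
\end{abstract}

\section{Introduction}

Since Mumford's example \cite{Mu}, smooth curves have been known to give
singular points of the Hilbert scheme. Smooth curves lying on more than one
component appear in the work of Harris and of Amasaki (see \cite{Am}).
Fantechi and Pardini \cite{FP} showed that, for each $n\ge3$ and infinitely
many $r$, some smooth irreducible curve in $\PP^r$ lies on exactly $n$
components. They compute the deformations of certain abelian covers of
surfaces, and then transfer the result to curves cut on these surfaces by
hypersurfaces of large degree. Vakil \cite{Va} combined this method with
Mn\"ev's universality theorem to realize every singularity of finite type
over $\mathbb{Z}$, up to smooth parameters.

We prove the theorem of \cite{FP} directly on curves, in the following
effective form.

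\smallskip\noindent
{\bf Theorem \ref{main}.} {\em For all integers $n\ge1$ and $r\ge14n+54$
there is a smooth, irreducible, nondegenerate and linearly normal curve
$C\subset\PP^r$ such that exactly $n$ irreducible components of
$\Hilb(\PP^r)$ pass through $[C]$.}

\smallskip
Here is the idea. We embed a curve $C$ by $|K_C-D|$, where $h^0(D)=3$ and
$h^0(2D)=5$. On a nearby curve in $\PP^r$ the corresponding divisor still has
three sections, and by semicontinuity they satisfy a quadratic relation. So
that divisor is twice a pencil plus a fixed part, and the degree $k$ of the
pencil divides a neighbourhood of $[C]$ into irreducible pieces of equal
dimension. If $D=2F+2(n-1)p$, with $F$ moving in a pencil of degree $5$, then
$n$ values of $k$ occur, because any number of the $n-1$ copies of $p$ can be
absorbed into the pencil.

The components we meet are known. The use of series residual to multiples of
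a pencil to produce components goes back to a trigonal example of Harris and
to \cite{MS,K1}. The closest work is that of Keem \cite[Theorem 3.9]{K2} (see
also \cite[\S2]{K3}), who shows by dimension estimates that the series
$|K-2g^1_k-\Delta|$ on general $k$-gonal curves fill out components of equal
dimension, leaving open whether there are others. The description of a net
mapping onto a conic, and the test for very ampleness used below, are also
found there. What we add is a smooth curve common to $n$ of these components,
and the observation that the open condition $h^0(2D)\le5$ excludes all
components of other types. No result of these papers is used in the proof.

\section{Notation and preliminaries}

We work over $\C$. Curves are smooth, irreducible and projective unless they
are given as images of maps. A {\em pencil} is a linear system of dimension
one, possibly incomplete and possibly with base points; we use the same
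letter for a pencil and for its divisor class.

For $g,k\ge2$, let $\G^1_k$ be the moduli stack of pairs $(X,\Lambda)$, with
$X$ a curve of genus $g$ and $\Lambda$ a pencil of degree $k$ on $X$. It is
proper over the moduli stack of curves, and by its determinantal construction
each of its components has dimension at least
\[
3g-3+\bigl(g-2(g-k+1)\bigr)=2g+2k-5
\]
(see \cite[Ch.~XXI]{ACG}). We also need the theorem of L\"uroth, Clebsch and
Hurwitz: the simply branched covers of $\PP^1$ of degree $k$ and genus $g$
form a nonempty irreducible family of dimension $2g+2k-2$ (see \cite{Fu}).
The following consequence is standard \cite{AC,ACG}; we recall the argument.

\begin{lem}\label{pencils}
$\G^1_k$ is irreducible of dimension $2g+2k-5$, and its general point is a
pencil without base points.
\end{lem}

\begin{proof}
A pencil with $b$ base points, counted with multiplicity, is given by these
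points and by a cover of $\PP^1$ of degree $k-b$, taken modulo $\PGL(2)$. The
cover has $w\le 2g-2+2(k-b)$ branch points, which determine it up to finitely
many choices. So such pencils depend on at most $b+w-3\le 2g+2k-5-b$
parameters. By the lower bound above, the general point of every component
has $b=0$ and $w=2g+2k-2$, that is, it is a simply branched cover of degree
$k$. These covers form one irreducible family, of dimension $2g+2k-5$ modulo
$\PGL(2)$.
\end{proof}

From now on we fix $n\ge1$ and $r\ge14n+54$, and we put
\[
e=2n+8,\qquad g=r+2n+7 .
\]
The bound on $r$ says that $g>4(2e-1)$. For a divisor $D$ of degree $e$ on a
curve $X$ of genus $g$, Riemann--Roch gives
\begin{equation}\label{RR}
h^0(K_X-D)=r-2+h^0(D).
\end{equation}

\section{Moduli of nets composed with a pencil}

In this section we describe the divisors $D$ that will be used, construct
one of them, and place it in $n$ irreducible families.

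\begin{defn}\label{adm}
A pair $(X,D)$, with $X$ a curve of genus $g$ and $D$ a divisor class of
degree $e$, is {\em admissible} if
\begin{enumerate}
\item[(a)] $h^0(D)=h^0(D+x+y)=3$ for all $x,y\in X$;
\item[(b)] $h^0(2D)\le5$;
\item[(c)] $X$ has no pencil of degree $\le4$.
\end{enumerate}
\end{defn}

\begin{rem}\label{open}
(1) By Riemann--Roch, (a) holds if and only if $K_X-D$ is very ample and
$h^0(K_X-D)=r+1$.

(2) In a family of pairs all satisfying $h^0(D)\ge3$, admissibility is an
open condition. Indeed (a) then reads $h^0(D+x+y)\le3$ for all $x,y$, which
is open by semicontinuity and the properness of $X\times X$; (b) is open by
semicontinuity; and (c) is open by the properness of $\G^1_4$ over the moduli
of curves.
\end{rem}

\begin{lem}\label{conic}
If $(X,D)$ is admissible, there are a unique base point free pencil $\Lambda$
and a unique effective divisor $B$ such that $D\sim2\Lambda+B$. Moreover
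$5\le\deg\Lambda\le n+4$.
\end{lem}

\begin{proof}
Let $B$ be the fixed part of $|D|$, and $\varphi\colon X\to\PP^2$ the map
given by the moving part. Since
$\dim\operatorname{Sym}^2H^0(D)=6>h^0(2D)$, the image of $\varphi$ lies on a
conic. Being irreducible and nondegenerate, it is a smooth conic. The fibres
of $\varphi$ therefore form a base point free pencil $\Lambda$ with
$D\sim2\Lambda+B$. We have $\deg\Lambda\ge5$ by (c), and
$\deg\Lambda\le e/2=n+4$.

Conversely, take any such decomposition, let $s,t$ be sections spanning
$\Lambda$, and let $\beta$ be an equation of $B$. Then
$s^2\beta,\ st\beta,\ t^2\beta$ are independent, hence a basis of $H^0(D)$.
So $B$ is the fixed part of $|D|$, and $\Lambda$ is the pencil of fibres of
$\varphi$.
\end{proof}

\begin{constr}\label{curve}
Let $\pi\colon C\to\PP^1$ be any cover of degree $5$ and genus $g$, and
$\Lambda_0$ its pencil of fibres. Choose the coordinate on $\PP^1$ so that
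$F=\pi^*(\infty)$ consists of five distinct points, and let $p$ be one of
them. Put
\[
D_0=2F+2(n-1)p,
\]
a divisor of degree $e$.
\end{constr}

\begin{lem}\label{example}
The pair $(C,D_0)$ is admissible.
\end{lem}

\begin{proof}
First, every nonconstant rational function $f$ on $C$ of degree $\le2e$
belongs to $\C(\pi)$. Otherwise, as $5$ is prime, $\pi$ and $f$ would
generate the function field of $C$. Then $C$ would be birational to a curve
of bidegree $(5,\deg f)$ in $\PP^1\times\PP^1$, giving
$g\le4(\deg f-1)\le4(2e-1)$, a contradiction. In particular $\deg f$ is a
multiple of $5$, which proves (c).

Now let $a\ge0$, and let $E$ be an effective divisor containing no whole
fibre of $\pi$, with $\deg(aF+E)\le2e$. A function whose poles are bounded by
$aF+E$ lies in $\C(\pi)$, so its polar divisor is a sum of fibres and is
bounded by $aF$. It is thus a polynomial in $\pi$ of degree $\le a$, and
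\begin{equation}\label{sections}
h^0(aF+E)=a+1 .
\end{equation}
(Compare \cite[Proposition 1.1]{CKM}, for general $k$-gonal curves.)

A divisor $mp+x+y$ contains no fibre: it cannot contain the five distinct
points of $F$, and the other fibres have degree $5$ and avoid $p$. Hence
\eqref{sections} applies to $D_0$ and $D_0+x+y$ with $a=2$, and to $2D_0$
with $a=4$. This proves (a) and (b).
\end{proof}

For $5\le k\le n+4$, let $Q_k$ be the moduli stack of triples
$(X,\Lambda,B)$, where $(X,\Lambda)\in\G^1_k$ and $B$ is an effective divisor
of degree $e-2k$, such that $(X,2\Lambda+B)$ is admissible. Note that here
$\Lambda$ may have base points.

\begin{prop}\label{families}
Each $Q_k$ is irreducible of dimension $2g+e-5$, and the triples with
$\Lambda$ base point free form a dense open subset. Each $Q_k$ contains a
triple $(C,\Lambda,B)$ with $2\Lambda+B\sim D_0$.
\end{prop}

\begin{proof}
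Without the admissibility condition, the triples form a stack which is
smooth over $\G^1_k$, with the symmetric products $X^{(e-2k)}$ as fibres. By
Lemma \ref{pencils} this stack is irreducible of dimension
$(2g+2k-5)+(e-2k)=2g+e-5$, and its general pencil is base point free. Since
$h^0(2\Lambda+B)\ge3$ for every triple, $Q_k$ is open in it by Remark
\ref{open}(2). Finally, on $C$ take
\[
\Lambda=\Lambda_0+(k-5)p,\qquad B=2(n+4-k)p .
\]
Then $2\Lambda+B\sim D_0$, so this triple is in $Q_k$ by Lemma
\ref{example}. In particular $Q_k$ is not empty.
\end{proof}

\section{The Hilbert scheme of curves in $\PP^r$}

We now embed the curves of the previous section. For a curve $X\subset\PP^r$
with hyperplane class $H$, write $D_X=K_X-H$. Let $U\subset\Hilb(\PP^r)$ be
the set of nondegenerate curves $X$ of genus $g$ and degree $2g-2-e$ such
that $(X,D_X)$ is admissible.

\begin{lem}\label{U}
$U$ is open in $\Hilb(\PP^r)$, and its points are exactly the images of the
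admissible pairs $(X,D)$ under the embeddings given by bases of
$H^0(K_X-D)$.
\end{lem}

\begin{proof}
The smooth, irreducible, nondegenerate curves of given genus and degree form
an open set. On it $h^0(H)\ge r+1$, so $h^0(D_X)\ge3$ by \eqref{RR}. The two
assertions now follow from parts (2) and (1) of Remark \ref{open}.
\end{proof}

\begin{thm}\label{main}
For all integers $n\ge1$ and $r\ge14n+54$ there is a smooth, irreducible,
nondegenerate and linearly normal curve $C\subset\PP^r$ such that exactly $n$
irreducible components of $\Hilb(\PP^r)$ pass through $[C]$.
\end{thm}

\begin{proof}
Embed the curve $C$ of Construction \ref{curve} by $|K_C-D_0|$. Then
$[C]\in U$ by Lemmas \ref{example} and \ref{U}. As $U$ is open, it suffices
to show that $U$ has exactly $n$ irreducible components and that they all
contain $[C]$.

For $5\le k\le n+4$, let $P_k\to Q_k$ be the principal $\PGL(r+1)$-bundle
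whose fibre over $(X,\Lambda,B)$ consists of the bases of
$H^0(K_X-2\Lambda-B)$ up to a common scalar. By Lemma \ref{U}, a point of
$P_k$ is the same as a curve $[X]\in U$ together with a pencil $\Lambda$ of
degree $k$ and an effective divisor $B$ on $X$ such that
$2\Lambda+B\sim D_X$. Let $\phi_k\colon P_k\to U$ be the morphism that
forgets $\Lambda$ and $B$. By Proposition \ref{families}, $P_k$ is
irreducible of dimension
\[
N=2g+e-5+r(r+2),
\]
the open subset $P_k^0$ where $\Lambda$ is base point free is dense, and
$[C]\in\phi_k(P_k)$.

Put $U_k=\phi_k(P_k^0)$. Lemma \ref{conic} says that each $\phi_k$ is
injective on $P_k^0$, and that
\[
U=U_5\sqcup U_6\sqcup\dots\sqcup U_{n+4}.
\]
So $U$ is the disjoint union of $n$ irreducible constructible sets, all of
the same dimension $N$. Their closures $\overline{U_k}$ in $U$ are distinct,
because a constructible set contains a dense open subset of its closure.
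Since these closures have equal dimension, none contains another, and they
are the irreducible components of $U$. Finally, as $P_k^0$ is dense in $P_k$,
we have $[C]\in\phi_k(P_k)\subset\overline{U_k}$ for every $k$.
\end{proof}

\begin{rem}
In the examples of \cite{FP} the $n$ components have pairwise different
dimensions. This is not part of their statement, but it can be obtained here
by replacing the conic with a twisted cubic. Take
\[
D_0=3F+3(n-1)p,\qquad e=3n+12,\qquad g>4(2e-1),\qquad r=g-e+2,
\]
and replace the numbers $3$ and $5$ in Definition \ref{adm} by $4$ and $7$.
The pair $(C,D_0)$ is admissible by \eqref{sections}. For any admissible
pair, the image of $X$ in $\PP^3$ is irreducible and nondegenerate, and lies
on at least $10-7=3$ independent quadrics. It is therefore a twisted cubic,
and $D\sim3\Lambda+B$. The argument above again gives
$U=U_5\sqcup\dots\sqcup U_{n+4}$, with $U_k$ irreducible and
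$[C]\in\overline{U_k}$, but now
\[
\dim U_k=2g+e-5-k+r(r+2).
\]
For $j<k$ we have $U_j\not\subset\overline{U_k}$ by dimension, and
$U_k\not\subset\overline{U_j}$ because the degree of the fixed part of
$|D_X|$ is upper semicontinuous on $U$. So the $\overline{U_k}$ are again the
$n$ components through $[C]$.
\end{rem}

\end{document}
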